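# Ultrametric sets of branches and of semivaluations on arbitrary normal surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a branch $L$ on a normal surface singularity $X$, set $u_L(A,A')=(L\cdot A)(L\cdot A')/(A\cdot A')$. García Barroso, González Pérez, Popescu-Pampu and Ruggiero proved that $u_L$ is an ultrametric on the set of all other branches exactly when the dual graphs of $X$ are trees. They also proved that it is an ultrametric on every set attached to each brick of the dual graph at no more than three points. We prove a converse for arbitrary sets: if $u_L$ is an ultrametric, then each brick $B$ carries at most $b_1(B)+2$ attaching points. This bound is optimal for every value of the Betti number $b_1(B)$. We complete it to a necessary and sufficient criterion, valid also for semivaluations. The three-point condition is necessary exactly when every brick is a circle. Finally, no algorithm decides whether a given unweighted dual graph with arrows admits self-intersection numbers making $u_L$ an ultrametric.

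## Introduction

Throughout, $X$ denotes a germ of normal complex analytic surface, and *branch* means irreducible formal curve germ on $X$. Intersection numbers are those of Mumford [Mu]. For a fixed branch $L$ and distinct branches $A,A'\neq L$, put
$$u_L(A,A'):=\frac{(L\cdot A)(L\cdot A')}{A\cdot A'},\qquad u_L(A,A):=0.$$
The study of this function goes back to a theorem of Płoski [Pł] about smooth germs. It was shown in [GGP] that $u_L$ is an ultrametric when $X$ is *arborescent*, meaning that the dual graphs of its good resolutions are trees.

In general a dual graph contains *bricks*: maximal connected subgraphs without cut-vertex which contain a cycle. As topological spaces, they do not depend on the resolution. All paths from the arrow of a branch $A$ to a brick $B$ first meet $B$ at the same vertex $r_B(A)$. For a set $\mathcal F$ of branches, put $n_B(\mathcal F):=\#r_B(\mathcal F)$. When it is at least $2$, this number is the valency of $B$ in the convex hull of $\mathcal F$ inside the brick-vertex tree of [GGPR]. The main results of that paper read as follows.

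**Theorem** ([GGPR, Theorems 1.46 and 1.42]).

(a) *The function $u_L$ is an ultrametric on the set of all branches other than $L$ if and only if $X$ is arborescent.*

(b) *If $L\in\mathcal F$ and $n_B(\mathcal F)\le3$ for every brick $B$, then $u_L$ is an ultrametric on $\mathcal F\setminus\{L\}$.*

Both statements extend to semivaluations [GGPR, Theorems 2.19 and 2.53]. The condition in (b) is not necessary [GGPR, Example 1.44]. Neither that paper nor the later survey [PP] describes the remaining sets on which $u_L$ is an ultrametric.

Our first result is a converse to (b). It contains the "only if" part of (a), because $n_B$ is infinite on the set of all branches (see Theorem 1.11 and Proposition 1.12).

**Theorem 1.** *Let $\mathcal F$ be any set of branches containing $L$. If $u_L$ is an ultrametric on $\mathcal F\setminus\{L\}$, then*
$$n_B(\mathcal F)\le b_1(B)+2\quad\text{for every brick }B.$$
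*Equality occurs for every value $b_1(B)\geq 1$.*

Call a positive symmetric function $K$ of two distinct points *tree-like* if, for any four distinct points, the smallest of the products
$$K(a,b)K(c,d),\qquad K(a,c)K(b,d),\qquad K(a,d)K(b,c)\tag{1}$$
occurs at least twice. The following criterion needs no hypothesis on $X$ or $\mathcal F$ (see Theorem 1.11). The associated tree is described in Proposition 1.6.

**Theorem 2.** *Let $L\in\mathcal F$. Then $u_L$ is an ultrametric on $\mathcal F\setminus\{L\}$ if and only if, for every brick $B$:*

- *the set $r_B(\mathcal F)$ is finite;*
- *on the normal modification of $X$ whose exceptional curves are the elements of $r_B(\mathcal F)$, these curves meet pairwise and their intersection numbers are tree-like.*

We also find all singularities on which (b) is an equivalence (see Theorem 1.14). They include the cusp singularities.

**Theorem 3.** *The converse of* (b) *holds for all sets of branches on $X$ if and only if every brick is a circle.*

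One would like a criterion which can be read on the unweighted dual graph. The next result marks the limits of such criteria (see Theorems 1.15 and 1.17).

**Theorem 4.** *Let $\Gamma$ be a connected graph, some of whose vertices carry one arrow each. The arrows represent a set of branches containing $L$.*

1. *The condition in* (b) *holds if and only if $u_L$ is an ultrametric for every singularity with a good resolution whose dual graph is a subdivision of $\Gamma$.*
2. *No algorithm decides, given $\Gamma$ and its arrows, whether $u_L$ is an ultrametric for some singularity with a good resolution of dual graph $\Gamma$.*

These four theorems are proved in Part 1. In Part 2 the map $r_B$ is extended to the space $\mathcal V_X$ of normalized semivaluations, and we obtain the following (see Theorem 2.2).

**Theorem 5.** *Let $\lambda\in\mathcal J\subseteq\mathcal V_X$. Then $u_\lambda$ is an ultrametric on $\mathcal J\setminus\{\lambda\}$ if and only if, for every brick $B$, the set $r_B(\mathcal J)$ has at most $b_1(B)+2$ elements and the bracket is tree-like on it.*

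The main step is to delete from the dual graph one of the vertices under consideration. This preserves tree-likeness (Lemma 1.7) and makes an induction possible. Related results on matrices and graphs are credited where they are relevant.

## 1. Ultrametric distances on arbitrary sets of branches

In this part we translate the problem into one about inverses of matrices supported on graphs, solve it in that form, and return to branches.

### 1.1. Intersection numbers and Green functions

This section fixes the notation and collects the classical linear algebra used later.

Graphs are finite and have no loops, but may have multiple edges. We write $V(\Gamma)$ for the vertex set, and $\Gamma-a$ for the graph obtained by deleting the vertex $a$ and its edges. For vertices in one component, $a$ **separates** $x$ from $y$ if every path from $x$ to $y$ contains $a$.

**Definition 1.1.** A **Stieltjes matrix on $\Gamma$** is a real symmetric positive definite matrix $M$, indexed by $V(\Gamma)$, whose off-diagonal entry $M_{uv}$ is negative if $u,v$ are adjacent and zero otherwise. Its **Green function** is $\boxed{G}:=M^{-1}$.

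Let $\pi$ be a good resolution of $X$, with exceptional curves $E_v$. Its dual graph $\Gamma_\pi$ is connected, and $(-E_u\cdot E_v)$ is a Stieltjes matrix on it. The number $G_{uv}$ depends only on the divisorial valuations $u$ and $v$. If two branches have disjoint strict transforms $A_\pi,A'_\pi$, then
$$A\cdot A'=\sum_{u,v}(A_\pi\cdot E_u)(A'_\pi\cdot E_v)\,G_{uv}.\tag{2}$$
For these facts see [GGPR, Theorem 1.2, Proposition 1.5 and Corollary 1.12].

A branch is **represented** by $v$ if its strict transform meets the exceptional divisor transversally at a smooth point lying on $E_v$. Every vertex represents some branch. Every finite set of branches is represented by distinct vertices on some good resolution. By (2), its intersection numbers are then the corresponding values of $G$.

Call integer weights $(b_v)$ on a graph **admissible** if $\operatorname{diag}(b_v)$ minus the adjacency matrix is positive definite. This holds when each $b_v$ exceeds the valency of $v$. By plumbing and Grauert's contraction theorem [Gr], every connected graph with admissible weights is the dual graph of a good resolution with $E_v^2=-b_v$.

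**Proposition 1.2.** *Let $M$ be a Stieltjes matrix on $\Gamma$.*

1. *$G_{xy}>0$ if $x,y$ lie in the same component, and $G_{xy}=0$ otherwise.*
2. *The Green function of the restriction of $M$ to $\Gamma-a$ is*
$$\boxed{G^a_{xy}}=G_{xy}-G_{xa}G_{ay}/G_{aa}.$$
3. *For $a,x,y$ in one component, $G_{xa}G_{ay}\le G_{aa}G_{xy}$, with equality exactly when $a$ separates $x$ from $y$.*
4. *Let $V(\Gamma)=F\sqcup N$. The off-diagonal entries of $(G_{FF})^{-1}$ are the opposites of the numbers*
$$\boxed{\Lambda^F_{ij}}:=-M_{ij}+M_{iN}(M_{NN})^{-1}M_{Nj}\ge0.\tag{3}$$
*One has $\Lambda^F_{ij}>0$ exactly when some path from $i$ to $j$ has no interior vertex in $F$.*

*Proof.* Write $M=\Delta^{-1}-P$, where $\Delta$ is diagonal and $P\ge0$ has zero diagonal. The eigenvalues of $\Delta^{1/2}P\Delta^{1/2}$ are less than $1$. By the Perron–Frobenius theorem, so is its spectral radius. Hence
$$G=\sum_{k\ge0}(\Delta P)^k\Delta,\tag{4}$$
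which proves point 1. The formulas in points 2 and 4 are Schur complement formulas. The remaining assertions follow by applying point 1 to $G^a$ and to $(M_{NN})^{-1}$. ∎

Point 3 is the inequality of Gignac and Ruggiero [GR], stated as [GGPR, Proposition 1.18]. For its counterparts in graph theory, see [Ch].

On a resolution, (3) is Mumford's intersection number of the images of $E_i$ and $E_j$ on the normal surface obtained by contracting the curves indexed by $N$.

### 1.2. Tree-like functions

In this section we remove the base point from the ultrametric condition. We then show that the resulting condition is preserved by matrix inversion.

**Definition 1.3.** A **kernel** on a set $S$ is a positive symmetric function on pairs of distinct elements. It is **tree-like** if the minimum in (1) is attained at least twice for any four distinct elements. A set of vertices in one component of a graph with a Stieltjes matrix is tree-like if $G$ is tree-like on it. A set of branches is tree-like if the intersection number is tree-like on it.

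The condition is unchanged by a **rescaling** $K(x,y)\mapsto c_xc_yK(x,y)$ with all $c_x>0$. The next lemma is standard; compare [GGPR, Propositions 1.23 and 1.24].

**Lemma 1.4.** *Let $K$ be a kernel on $S$.*

1. *If $1/K$ is an ultrametric, then $K$ is tree-like.*
2. *Let $a\in S$ and $K_a(x,y):=K(x,y)/(K(a,x)K(a,y))$. Then $K$ is tree-like if and only if $1/K_a$ is an ultrametric on $S\setminus\{a\}$.*

*Proof.* Put $u=1/K$, and label four given points so that $u(a,b)$ is the least of their six distances. Then $u(a,c)=u(b,c)$ and $u(a,d)=u(b,d)$. Moreover $u(a,b)$ is at most the smaller of these two numbers, and $u(c,d)$ is at most the larger. Therefore
$$u(a,b)u(c,d)\le u(a,c)u(b,d)=u(a,d)u(b,c),$$
which proves point 1.

The three products attached to $a,x,y,z$ are proportional to $K_a(y,z)$, $K_a(x,z)$, $K_a(x,y)$. So $1/K_a$ is an ultrametric exactly when the quadruples containing $a$ satisfy the condition. In that case, point 1 and rescaling give the condition for the other quadruples. ∎

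Thus, for $L\in\mathcal F$, **the function $u_L$ is an ultrametric on $\mathcal F\setminus\{L\}$ if and only if $\mathcal F$ is tree-like.**

The following statement is a variant of a theorem of Sturmfels, Uhler and Zwiernik [SUZ, Theorem 2.6]. We include a direct proof.

**Proposition 1.5.** *Let $F\subseteq V(\Gamma)$, and suppose that $\Lambda^F_{ij}>0$ for all distinct $i,j\in F$. Then $F$ is tree-like if and only if the kernel $\Lambda^F$ is tree-like.*

*Proof.* We may assume $\#F\ge4$. Write $(G_{FF})^{-1}=\operatorname{diag}(t_i)^{-1}-\Lambda$, where $\Lambda=\Lambda^F$ is given zero diagonal. Give a sequence $v_0,\dots,v_k$ in $F$, with $k\ge1$, the weight
$$\Lambda_{v_0v_1}t_{v_1}\Lambda_{v_1v_2}\cdots t_{v_{k-1}}\Lambda_{v_{k-1}v_k}.$$
For $I\subseteq F$, let $K^I(i,j)$ be the total weight of the sequences from $i$ to $j$ whose interior terms lie in $I$. By (4), these sums converge. For $i\ne j$ we have $K^\emptyset(i,j)=\Lambda_{ij}$ and $G_{ij}=t_it_jK^F(i,j)$.

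Let $a\notin I$, and put $K=K^I$, $K'=K^{I\cup\{a\}}$. Cutting sequences at their interior occurrences of $a$ gives
$$K'(i,j)=K(i,j)+\tau K(i,a)K(a,j),\qquad \tau=\sum_{k\ge0}t_a^{k+1}K(a,a)^k.$$
Consequently $K'_a=(K_a+\tau)/(1+\tau K(a,a))^2$, an increasing function of $K_a$. By Lemma 1.4, $K'$ is tree-like if and only if $K$ is. Add the elements of $F$ to $I$ one at a time to conclude. ∎

### 1.3. Reduction to the bricks

Here we show that tree-likeness can be tested one brick at a time, and we describe the associated tree.

Let $\Gamma$ be connected, with a Stieltjes matrix. Its **brick-vertex tree** $\mathcal{BV}(\Gamma)$ is obtained by replacing the edges of each brick $B$ by a new vertex, joined to all vertices of $B$. Separation between vertices of $\Gamma$ is the same in $\Gamma$ and in $\mathcal{BV}(\Gamma)$ [GGPR, Proposition 1.36].

Let $\boxed{r_B(x)}$ be the vertex at which the paths from $x$ to $B$ first meet $B$. If the convex hull $\operatorname{Conv}(F)\subseteq\mathcal{BV}(\Gamma)$ of a set $F\subseteq V(\Gamma)$ contains the vertex $B$, then the neighbors of $B$ in it form the set $r_B(F)$.

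We record two facts. First, a simple path between two vertices of $B$ stays in $B$. By Proposition 1.2(4), *the restriction of $G$ to $V(B)$ is the Green function of a Stieltjes matrix on $B$.*

Second, let $p=r_B(x)$ and $q=r_B(y)$ be distinct. Then $p$ separates $x$ from $y$, and $q$ separates $p$ from $y$. Hence
$$G_{xy}=\frac{G_{xp}}{G_{pp}}\cdot G_{pq}\cdot\frac{G_{qy}}{G_{qq}}.\tag{5}$$
So *a set on which $r_B$ is injective is tree-like if and only if its image is.*

By Proposition 1.2(3), the *angular distance* $\rho(x,y)=-\log\big(G_{xy}^2/(G_{xx}G_{yy})\big)$ is a metric. A triangle inequality for $\rho$ is an equality exactly when the middle vertex separates the other two.

A set $F$ is tree-like exactly when $\rho$ satisfies the additive four-point condition on it. By Buneman's theorem ([Bu], [GGPR, Proposition 1.29]), this means that $\rho|_F$ is induced by a metric tree containing $F$. There is a unique such tree $\boxed{T(F)}$ whose vertices of valency at most $2$ belong to $F$. If $F$ lies in a brick and $\#F\geq2$, no element of $F$ separates two others, so $F$ is the set of leaves of $T(F)$.

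**Proposition 1.6.** *A set $F\subseteq V(\Gamma)$ is tree-like if and only if $r_B(F)$ is tree-like for every brick $B$. In that case, $T(F)$ is obtained from $\operatorname{Conv}(F)$ by replacing each brick vertex $B$, with its edges, by $T(r_B(F))$, and then suppressing the bivalent vertices outside $F$.*

*Proof.* Necessity follows from (5). Conversely, make the stated replacements and give every remaining edge $uv$ the length $\rho(u,v)$.

Let $x,y\in F$, and let $x=x_0,\dots,x_k=y$ be the vertices of $\Gamma$ on the path joining them in $\operatorname{Conv}(F)$. The distance from $x$ to $y$ in the new tree is $\sum\rho(x_i,x_{i+1})$. This equals $\rho(x,y)$, because each $x_i$ separates $x_0$ from $x_{i+1}$. ∎

### 1.4. A theorem about tree-like sets in graphs without cut-vertices

This section contains the main argument of the paper. It leads to the bound of Theorem 1.9.

Call a set of vertices **unseparated** if it lies in one component and none of its elements separates two others. Every set of vertices of a brick is unseparated.

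**Lemma 1.7.** *Let $F$ be unseparated and tree-like, and let $a\in F$. Then $F\setminus\{a\}$ is unseparated in $\Gamma-a$, and it is tree-like for $G^a$.*

*Proof.* By hypothesis, $F\setminus\{a\}$ lies in one component of $\Gamma-a$. For possibly equal $x,y\in F\setminus\{a\}$, put
$$w(x,y):=\frac{G^a_{xy}}{G_{ax}G_{ay}}=\frac{G_{xy}}{G_{ax}G_{ay}}-\frac1{G_{aa}}>0.$$
By Lemma 1.4(2) and the second expression, the least value of $w$ on the three pairs of any triple occurs at least twice. By Lemma 1.4(1), $w$ is tree-like. Hence so is its rescaling $G^a$.

Suppose that $b,c,d\in F\setminus\{a\}$ are distinct and that $b$ separates $c$ from $d$ in $\Gamma-a$. Proposition 1.2(3), applied to $G^a$, gives
$$w(b,b)\,w(c,d)=w(b,c)\,w(b,d).$$
In $\Gamma$, the vertex $b$ does not separate $a$ from $c$. Therefore $G_{bb}G_{ac}>G_{ab}G_{bc}$, which means that $w(b,b)>w(b,c)$. Likewise $w(b,b)>w(b,d)$. It follows that $w(c,d)$ is strictly smaller than both $w(b,c)$ and $w(b,d)$, a contradiction. ∎

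**Corollary 1.8.** *A set $F$ of vertices of a brick is tree-like if and only if the numbers $\Lambda^F_{ij}$ are positive and form a tree-like kernel.*

*Proof.* Suppose that $F$ is tree-like, and let $i,j\in F$ be distinct. Delete the other elements of $F$ successively. By Lemma 1.7, $i$ and $j$ stay in the same component. So $\Lambda^F_{ij}>0$ by Proposition 1.2(4). Both implications now follow from Proposition 1.5. ∎

**Theorem 1.9.** *Let $\Gamma$ be a connected graph without cut-vertex, endowed with a Stieltjes matrix. Every tree-like set $F\subseteq V(\Gamma)$ satisfies $\#F\le b_1(\Gamma)+2$.*

*Proof.* We use induction on $\#V(\Gamma)$, and may assume $n:=\#F\ge3$. In any tree with at least two vertices,
$$\#\{\text{leaves}\}=2+\sum_{x\text{ not a leaf}}(\operatorname{val}(x)-2).\tag{6}$$

Choose $a\in F$, and let $d$ be its valency. The graph $\Gamma'=\Gamma-a$ is connected, and
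$$b_1(\Gamma')=b_1(\Gamma)-d+1.$$
Put $F'=F\setminus\{a\}$ and $C=\operatorname{Conv}(F')\subseteq\mathcal{BV}(\Gamma')$. By Lemma 1.7, $F'$ is unseparated in $\Gamma'$. So the leaves of $C$ are exactly the $n-1$ elements of $F'$. We bound the contributions of the two kinds of vertices of $C$ to the sum in (6).

• **Brick vertices.** Let $B$ be a brick of $\Gamma'$ occurring in $C$. By Lemma 1.7 and Proposition 1.6, $r_B(F')$ is tree-like for $G^a$. The restriction of $G^a$ to $V(B)$ is the Green function of a Stieltjes matrix on $B$. By induction,
$$\operatorname{val}_C(B)-2=\#r_B(F')-2\le b_1(B).$$
The Betti numbers of the bricks of $\Gamma'$ add up to $b_1(\Gamma')$. So these vertices contribute at most $b_1(\Gamma')$.

• **Vertices of $\Gamma'$.** Let $D\subseteq\mathcal{BV}(\Gamma')$ be the convex hull of the neighbors of $a$ in $\Gamma$. There are at least two such neighbors, since $\Gamma$ has at least three vertices and no cut-vertex. So $D$ has between $2$ and $d$ leaves.

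Let $x\in V(\Gamma')$ be a vertex of $C$ which is not a leaf. Since $\Gamma-x$ is connected, every component of $\Gamma'-x$ contains a neighbor of $a$. Thus $D$ contains all the edges of $\mathcal{BV}(\Gamma')$ at $x$, and $\operatorname{val}_D(x)\ge\operatorname{val}_C(x)$. By (6) applied to $D$, these vertices contribute at most $d-2$.

Formula (6) for $C$ now gives
$$n-1\le2+(b_1(\Gamma)-d+1)+(d-2)=b_1(\Gamma)+1.\qquad∎$$

**Remark 1.10.** In the special case where $\Lambda^F_{ij}$ has the form $c_ic_j$, changing the diagonal of $M$ along $F$ produces a matrix of corank $\#F-1$. In that case, Theorem 1.9 parallels the known bound $b_1+1$ for eigenvalue multiplicities on cyclically connected graphs [KP], [BMP].

### 1.5. Applications to sets of branches

We now deduce Theorems 1 and 2, and show that equality in the bound imposes no restriction on the associated tree.

Blowing up a point subdivides an edge of the dual graph or attaches a leaf to it. So the bricks of all good resolutions are canonically identified. If a branch $A$ is represented by $v$, then the divisorial valuation $\boxed{r_B(A)}:=r_B(v)$ is independent of the resolution.

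**Theorem 1.11.** *Let $\mathcal F$ be a set of branches on $X$, and let $L\in\mathcal F$. The following are equivalent:*

1. *$u_L$ is an ultrametric on $\mathcal F\setminus\{L\}$.*
2. *For every brick $B$, the set $r_B(\mathcal F)$ is tree-like and has at most $b_1(B)+2$ elements.*
3. *For every brick $B$, the set $r_B(\mathcal F)$ is finite, and the numbers $\Lambda^{r_B(\mathcal F)}_{ij}$ are positive and tree-like.*

*Proof.* If $\mathcal F$ is finite, represent it by distinct vertices. Then apply Lemma 1.4, Proposition 1.6, Theorem 1.9 and Corollary 1.8.

In general, each of the first two properties holds for $\mathcal F$ exactly when it holds for all finite subsets containing $L$. The second and third are equivalent by Corollary 1.8 and Theorem 1.9. ∎

**Proposition 1.12.** *Let $T$ be a tree with $n\ge3$ leaves and no bivalent vertex. There is a good resolution whose dual graph is a single brick with $b_1=n-2$, and which has a tree-like set $F$ of $n$ vertices with $T(F)\simeq T$.*

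*Proof.* Remove from $T$ a leaf $l$, with neighbor $p$. This gives a tree $T'$ whose set of leaves $F'$ has $n-1$ elements. Choose integer weights $b_v$ on $T'$ exceeding the valencies, and let $G'$ be the Green function.

Let $\Gamma$ be the union of two copies of $T'$, glued along $F'$. Write $v^+,v^-$ for the two copies of $v$. Give each glued vertex $f$ the weight $2b_f$, and keep the other weights. These weights are admissible, and $b_1(\Gamma)=n-2$.

The graph $\Gamma$ has no cut-vertex. Indeed, after deleting a glued vertex, both copies remain connected and still meet. After deleting another vertex, one copy is intact, and every remaining piece of the other contains a glued vertex.

For $f\in F'$, the matrix of $\Gamma$ sends the vector $v^\pm\mapsto G'_{vf}$ to twice the basis vector of $f$. Thus $G_{v^\pm f}=\frac12G'_{vf}$. So $G=\frac12G'$ on pairs of distinct elements of $F:=F'\cup\{p^+\}$. Since $T'$ has no bricks, $G'$ is tree-like, and hence so is $F$.

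Identify $p^+$ with $l$. The product $G_{ab}G_{cd}$ is strictly the largest of the three exactly when the paths $[a,b]$ and $[c,d]$ are disjoint in $T(F)$. By the formula above, this happens exactly when they are disjoint in $T$. These relations determine a leaf-labeled tree without bivalent vertices, so $T(F)\simeq T$. ∎

**Example 1.13.** Let $\mathcal F$ consist of one branch represented by each vertex of $\Gamma_\pi$. Then $r_B(\mathcal F)=V(B)$ and $\Lambda^{V(B)}_{ij}=E_i\cdot E_j$. So the self-intersection numbers play no role. If $\Gamma_\pi$ has no multiple edges, then $u_L$ is an ultrametric exactly when all bricks are complete graphs. In particular, the tetrahedron of [GGPR, Example 1.44] gives an ultrametric for all admissible weights, equal or not.

### 1.6. The singularities on which the three-point condition is necessary

The aim of this section is to prove Theorem 3. As in [GGPR, Proposition 1.45], we use branches whose strict transforms pass through double points of the exceptional divisor. Here they are chosen to produce an equality.

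**Theorem 1.14.** *Fix a branch $L$ on $X$.*

1. *Suppose that every brick is a circle, and let $L\in\mathcal F$. Then $u_L$ is an ultrametric on $\mathcal F\setminus\{L\}$ if and only if $n_B(\mathcal F)\le3$ for all $B$.*
2. *If a brick $B$ is not a circle, then there is a tree-like set $\mathcal F$ of four branches containing $L$, with $n_B(\mathcal F)=4$.*

*Proof.* Point 1 follows from Theorem 1.11, since sets with at most three elements are tree-like.

For point 2, choose a good resolution on which $L$ is represented by a vertex $l$ and $B$ has at least three vertices. The brick $B$ has at least two vertices of valency $\ge3$ in $B$. Indeed, with none it would be a circle, and with only one it would be a bouquet of circles, which has a cut-vertex.

Choose such a vertex $v\neq r_B(l)$. Choose also $d\in V(B)\setminus\{v,r_B(l)\}$, and a branch $D$ represented by $d$. Since $v$ does not separate $l$ from $d$,
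$$G_{vv}G_{ld}>G_{vl}G_{vd}.\tag{7}$$

Let $e$ be an edge of $B$ joining $v$ to $w$, and let $t=q/p>0$ be a fraction in lowest terms. At the double point $e$, take coordinates with $E_v=\{x=0\}$ and $E_w=\{y=0\}$. Let $A_{e,t}$ be the branch whose strict transform is parametrized by $(x,y)=(\tau^p,\tau^q)$. It is resolved by blowing up double points, so $r_B(A_{e,t})$ lies in the interior of $e$. Let $A_{e,0}$ be a branch represented by $v$, and put $p=1$ in that case. By (2),
$$h_e(t):=\frac{A_{e,t}\cdot L}{A_{e,t}\cdot D}=\frac{G_{vl}+tG_{wl}}{G_{vd}+tG_{wd}}.$$

We claim that there are distinct edges $e,e'$ of $B$ at $v$, and arbitrarily small rationals $t\ge0$ and $t'>0$, such that $h_e(t)=h_{e'}(t')$. All these functions have the same value at $0$. If some $h_{e'}$ is constant, take $t=0$. Otherwise we have at least three strictly monotone functions, and two of them vary in the same direction. They are homographies with rational coefficients, so they take every nearby rational value on that side at small positive rational arguments. This proves the claim.

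Put $A=A_{e,t}$ and $A'=A_{e',t'}$. Then $(A\cdot L)(A'\cdot D)=(A\cdot D)(A'\cdot L)$. After division by $pp'$, this number tends to $G_{vl}G_{vd}$ as $t,t'\to0$, while $(A\cdot A')(L\cdot D)$ tends to $G_{vv}G_{ld}$. By (7), the set $\{L,D,A,A'\}$ is tree-like for small $t,t'$. Its four projections to $B$ are distinct. ∎

### 1.7. What the unweighted dual graph can decide

In this section the graph is fixed and the weights vary. We prove the two assertions of Theorem 4.

The first assertion follows from Theorem 1.11 and the next result. An analogous non-vanishing statement is known when all nonzero entries of the matrix vary [STD]. Here only the diagonal varies, and Example 1.13 shows that subdividing is needed.

**Theorem 1.15.** *Let $\Gamma$ be connected, and let $F\subseteq V(\Gamma)$ satisfy $\#r_B(F)\ge4$ for some brick $B$. Let $\Gamma'$ be obtained by subdividing every edge at least once. Then the admissible weights on $\Gamma'$ for which $F$ is tree-like lie in an algebraic hypersurface. In particular, $F$ is not tree-like for some admissible weights.*

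*Proof.* Fix four elements of $r_B(F)$. If $F$ is tree-like, then for some labeling $a,b,c,d$ of them, the quantity
$$\Phi=G_{ab}G_{cd}-G_{ad}G_{cb}$$
vanishes. It suffices to show that each such $\Phi$ is a nonzero rational function of the weights.

By Menger's theorem, $B$ contains two disjoint paths from $\{a,c\}$ to $\{b,d\}$. Let $W$ be the set of their vertices in $\Gamma'$. Since every edge was subdivided, the subgraph induced on $W$ consists of these two paths only.

Fix large weights on $W$, and let all other weights tend to infinity. By the Schur complement formula, $G_{WW}$ tends to $(M_{WW})^{-1}$. By Proposition 1.2(1), one term of $\Phi$ has a positive limit and the other tends to zero.

The last assertion holds because the integer weights exceeding the valencies form a Zariski dense set. ∎

For the second assertion we use the theorem of Davis, Putnam, Robinson and Matiyasevich [Ma]: no algorithm decides whether a polynomial equation with integer coefficients has a solution in positive integers.

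**Lemma 1.16.** *No algorithm decides whether a system of the following form has a solution in positive integers $x_1,y_1,\dots,x_m,y_m$:*

- *$x_1y_1=\dots=x_my_m\ge2$;*
- *finitely many affine equations in the $x_k$, with integer coefficients;*
- *finitely many homogeneous linear equations in the $y_k$, with integer coefficients.*

*Proof.* Write a polynomial equation as an equality of two nonzero polynomials with nonnegative coefficients, and introduce unknowns for the intermediate values. This gives equations of the forms $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=x_k$.

With $\phi(x)=x(x+1)$, one has $2x_ix_j=\phi(x_i+x_j)-\phi(x_i)-\phi(x_j)$. So affine equations and equations $x_k=\phi(x_i)$ suffice. Using a new unknown $x_j$, the latter becomes
$$x_j=x_i+1,\qquad \frac1{x_i}=\frac1{x_j}+\frac1{x_k}.$$
When all products $x_sy_s$ are equal, the second equation reads $y_i=y_j+y_k$. The equality of these products does not restrict the $x_s$, since their common value may be taken to be $2\prod x_s$. ∎

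**Theorem 1.17.** *No algorithm decides, given a connected graph $\Gamma$ and $F\subseteq V(\Gamma)$, whether $F$ is tree-like for some admissible weights.*

*Proof.* We associate a pair $(\Gamma,F)$ to each system of Lemma 1.16.

• **Rewriting the system.** Let $R$ be the graph made of $m$ disjoint edges $v_kv'_k$, with weights $x_k$ at $v_k$ and $y_k$ at $v'_k$. These weights are admissible exactly when they are positive and all $D_k:=x_ky_k-1$ are positive. The Green function $H$ then has diagonal blocks
$$\frac1{D_k}\begin{pmatrix}y_k&1\\1&x_k\end{pmatrix},$$
whose entries lie in $(0,2]$. The system is equivalent to admissibility together with equations of the forms
$$\frac1{D_k}-\frac1{D_1}=0,\qquad\frac{c_0}{D_1}+\sum_k c_k\frac{x_k}{D_k}=0,\qquad\sum_k c_k\frac{y_k}{D_k}=0.$$

Each of them reads $\sigma^{\mathsf T}Hz=0$, where $z$ is an integer vector and $\sigma$ is the indicator vector of $\{v_k\}_k$ or of $\{v'_k\}_k$. Write $z=z^+-z^-$, where $z^\pm$ have positive integer coordinates.

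For each equation $e$, take a triple of new symbols $i_e,j_e,k_e$, and put $\mu_{i_e}=\sigma$, $\mu_{j_e}=z^+$, $\mu_{k_e}=z^-$. Let $F^*$ be the set of all these symbols, which we may assume nonempty. With $[f,f']:=\mu_f^{\mathsf T}H\mu_{f'}>0$, the system becomes
$$[i_e,j_e]=[i_e,k_e]\quad\text{for all }e.\tag{8}$$
Let $s$ be the sum of all coordinates of all the $\mu_f$, and put $C=2s^2+1$. Then $\sum_{f,f'}[f,f']<C$ for all admissible weights on $R$.

• **The graph.** Call a pair of elements of $F^*$ *mixed* if they lie in different triples, and fix an order on each mixed pair. To *attach $f$ to a copy of $R$ by $\mu$* means to join $f$ to each vertex $v$ of that copy by $\mu(v)$ edges. Put $F=F^*\sqcup\{o\}$. The graph $\Gamma$ consists of the vertices of $F$ together with:

- one edge from $o$ to each element of $F^*$;
- for each $e$, $C$ edges $i_ej_e$, $C$ edges $i_ek_e$, and $2C$ edges $j_ek_e$;
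- a main copy of $R$, to which each $f\in F^*$ is attached by $\mu_f$;
- for each mixed pair $(f,f')$ and each other mixed pair $(g,g')$, an auxiliary copy of $R$, to which $f$ is attached by $\mu_g$ and $f'$ by $\mu_{g'}$.

This graph is connected. Take admissible weights on it, and compute $[\cdot,\cdot]$ from the main copy. By (3), all the numbers $\Lambda=\Lambda^F$ are positive, and
$$\Lambda_{of}=1,\qquad\Lambda_{i_ej_e}=C+[i_e,j_e],\qquad\Lambda_{i_ek_e}=C+[i_e,k_e],\qquad\Lambda_{j_ek_e}>2C.$$
By Proposition 1.5 and Lemma 1.4(2) with base point $o$, the set $F$ is tree-like exactly when $1/\Lambda$ is an ultrametric on $F^*$.

• **Suppose that $F$ is tree-like.** In each triple, $\Lambda_{j_ek_e}$ is strictly the largest value. So the other two values are equal, and the weights of the main copy solve (8).

• **Suppose that (8) has an admissible solution.** Put these weights on every copy of $R$. Put weights on $F$ large enough for the whole matrix to be positive definite. Thanks to the auxiliary copies, $\Lambda$ takes on every mixed pair the same value
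$$\sum_{(g,g')\text{ mixed}}[g,g']<C.$$
Inside each triple $\{i_e,j_e,k_e\}$, its values exceed $C$, and the two smallest are equal. So $1/\Lambda$ is an ultrametric on $F^*$, and $F$ is tree-like.

The construction is effective, so Lemma 1.16 concludes the proof. ∎

## 2. Ultrametric distances on subsets of valuation spaces

In this part we extend the bound and the reduction to bricks to arbitrary sets of semivaluations. Irrational valuations are the reason for allowing real entries in Definition 1.1.

### 2.1. Finite sets of semivaluations and Stieltjes matrices

In this section we recall two properties of semivaluation spaces. We use them to realize the brackets of any finite set as values of a Green function.

Let $\mathcal V_X$ be the space of semivaluations $\hat{\mathcal O}_X\to[0,\infty]$ taking the value $1$ on the maximal ideal, with its weak topology. On a good resolution $\pi$, each $\nu\in\mathcal V_X$ has a center. Let $\nu(E_v)$ be its value on a local equation of $E_v$ at that center. This number is finite, and it is positive exactly when the center lies on $E_v$. We use the following facts ([GGPR, Sections 2.2 and 2.3], [GR]).

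**(V1)** The elements of any finite subset of $\mathcal V_X$ have distinct centers on some good resolution. For semivaluations with distinct centers, the *bracket* is given by
$$\langle\nu,\mu\rangle=\sum_{u,v}\nu(E_u)\,\mu(E_v)\,G_{uv}.$$

**(V2)** The graph $\Gamma_\pi$ embeds in $\mathcal V_X$, and there are continuous retractions $r_\pi:\mathcal V_X\to\Gamma_\pi$, compatible with blow-ups. If the center of $\nu$ lies on $E_v$ alone, then $r_\pi(\nu)=v$. If it is a double point, then $r_\pi(\nu)$ lies in the interior of the corresponding edge.

For a brick $B$, compose $r_\pi$ with the map collapsing each component of $\Gamma_\pi\setminus B$ to its attaching vertex. This gives a continuous retraction $\boxed{r_B}:\mathcal V_X\to B$, independent of $\pi$.

For distinct $\lambda,\nu,\mu\in\mathcal V_X$, one sets
$$u_\lambda(\nu,\mu):=\frac{\langle\lambda,\nu\rangle\langle\lambda,\mu\rangle}{\langle\nu,\mu\rangle},\qquad u_\lambda(\nu,\nu):=0.$$
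A subset of $\mathcal V_X$ is **tree-like** if the bracket is tree-like on it.

**Lemma 2.1.** *Let $J\subset\mathcal V_X$ be finite. There is a graph $\Gamma_J$, obtained from some $\Gamma_\pi$ by subdividing edges and attaching leaves, whose new vertices are indexed by $J$, and which has the following properties:*

1. *It carries a Stieltjes matrix whose Green function equals the bracket on pairs of distinct elements of $J$.*
2. *Two elements of $J$ have the same projection to a brick $B$ in $\Gamma_J$ if and only if they have the same image under $r_B$.*

*Proof.* Choose $\pi$ as in (V1), and let $Q(x)$ be the quadratic form of the matrix $(-E_u\cdot E_v)$. For $\nu\in J$, put $\ell_\nu(x)=\sum_v\nu(E_v)x_v$.

If the center of $\nu$ lies on $E_v$ alone, attach a leaf $\nu$ to $v$, and put $\kappa_\nu=1$. If it is a point of $E_v\cap E_w$ with $v\neq w$, insert a vertex $\nu$ in the corresponding edge, at the point $r_\pi(\nu)$, and put $\kappa_\nu=1/(\nu(E_v)\nu(E_w))$. No edge is used twice, and point 2 holds by construction.

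Consider the positive definite form
$$Q'=Q(x)+\sum_{\nu\in J}\kappa_\nu\big(x_\nu-\ell_\nu(x)\big)^2.$$
Each inserted vertex increases the entry $(v,w)$ by exactly $1$, which cancels the contribution of the subdivided edge. The entries between a new vertex and its neighbors are negative. So the matrix of $Q'$ is a Stieltjes matrix on $\Gamma_J$.

In the coordinates $x_v$ and $y_\nu=x_\nu-\ell_\nu(x)$, the form $Q'$ is the direct sum of $Q$ and a diagonal form. For $\nu\ne\mu$, its dual form therefore takes the value $\ell_\nu^{\mathsf T}G\ell_\mu$ on the linear forms $x_\nu=y_\nu+\ell_\nu$ and $x_\mu=y_\mu+\ell_\mu$. By (V1), this value is $\langle\nu,\mu\rangle$. ∎

### 2.2. The ultrametric subsets of the valuation space

We prove Theorem 5, and deduce stronger forms of the characterization of arborescent singularities.

**Theorem 2.2.** *Let $\lambda\in\mathcal J\subseteq\mathcal V_X$. The following are equivalent:*

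1. *$u_\lambda$ is an ultrametric on $\mathcal J\setminus\{\lambda\}$.*
2. *For every brick $B$, the set $r_B(\mathcal J)$ is tree-like and has at most $b_1(B)+2$ elements.*

*Proof.* Both properties can be tested on the finite subsets containing $\lambda$, so assume that $\mathcal J$ is finite. By Lemma 1.4, the first property means that $\mathcal J$ is tree-like.

Apply Lemma 2.1 to $J=\mathcal J\cup\bigcup_Br_B(\mathcal J)$. Write $p_B$ for the projection to $B$ in the graph $\Gamma_J$. By Proposition 1.6 and Theorem 1.9, $\mathcal J$ is tree-like exactly when each $p_B(\mathcal J)$ is tree-like and has at most $b_1(B)+2$ elements.

By Lemma 2.1(2), $p_B$ maps the subset $r_B(\mathcal J)$ of $J$ bijectively onto $p_B(\mathcal J)$. By (5), one of these two sets is tree-like exactly when the other is. ∎

**Corollary 2.3.** *Let $\lambda\in\mathcal J\subseteq\mathcal V_X$.*

1. *If every brick is a circle, then $u_\lambda$ is an ultrametric on $\mathcal J\setminus\{\lambda\}$ if and only if $\#r_B(\mathcal J)\le3$ for all $B$.*
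2. *If $\mathcal J$ is connected, then $u_\lambda$ is an ultrametric on $\mathcal J\setminus\{\lambda\}$ if and only if every $r_B$ is constant on $\mathcal J$.*

*Proof.* Apply Theorem 2.2. For point 2, note that a nonempty finite connected subset of $B$ is a point. ∎

**Corollary 2.4.** *The following are equivalent:*

1. *$X$ is arborescent.*
2. *For some $\lambda$ and some weakly dense $\mathcal J\subseteq\mathcal V_X$, the function $u_\lambda$ is an ultrametric on $\mathcal J\setminus\{\lambda\}$.*
3. *$\mathcal V_X$ is a countable union of tree-like sets.*
4. *The set of branches on $X$ is a finite union of tree-like sets.*

*Proof.* If $X$ is arborescent, there are no bricks, so all sets are tree-like.

Otherwise, let $B$ be a brick. By Theorems 1.11 and 2.2, every tree-like set has finite image under $r_B$. But a dense subset of $\mathcal V_X$ has dense image in $B$, and the image of $\mathcal V_X$ is uncountable. The image of the set of branches is infinite, since it contains the vertices of $B$ on all good resolutions. So the last three properties fail. ∎
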